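\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
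\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Weakly bounded height without asymmetry]{Weakly bounded height and irreducibility at prime level without asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Habegger's weakly bounded height conjecture, at prime levels, for the curves $f(y)=f(x)+1$ in $Y(1)^2$, where $f$ is any non-constant rational function over $\QQ$.
None of these curves is asymmetric.
We also show that their non-CM points of large prime level form at most $\deg(f)$ Galois orbits.
For a fixed non-zero integer $a$, the polynomial $\Phi_p(z,z+a)$ is irreducible for all large primes $p$, and its roots equidistribute and have height $3\log p+\kappa(a)+o(1)$.
The proofs use reduction modulo the level, and need neither G-functions nor isogeny estimates.
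\end{abstract}

\maketitle

\section{Introduction}

Identify the modular curve $Y(1)$ with $\AAA^1$, and let $Z_N\subset Y(1)^2$ be the curve defined by the modular polynomial $\Phi_N$.
The following \textbf{weakly bounded height conjecture} is due to Habegger \cite{Hab10}.
We state it in the form considered by Daw and Orr \cite[Conjecture~1.7]{DO}.

\begin{conjecture}\label{habegger-conj}
For each non-special irreducible curve $C\subset Y(1)^2$ over $\Qbar$, there is a constant $c$ such that
\[ h(s)\le c\max\{1,\log N\} \quad\text{for all } N\ge1 \text{ and all } s\in C\cap Z_N. \]
\end{conjecture}

By the argument of Habegger and Pila \cite{HP12}, Conjecture~\ref{habegger-conj} implies the Zilber--Pink conjecture for curves in $Y(1)^n$ over $\Qbar$.
It concerns a much larger set of points, because the intersections $C\cap Z_N$ are just likely rather than unlikely.
It is known when $C$ is \defterm{asymmetric}, meaning that the two coordinates have different degrees on~$C$.

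\begin{theorem}[{\cite[Theorem~1.1]{Hab10}, \cite[proof of Lemma~4.2]{HP12}}]\label{asymmetric}
Conjecture~\ref{habegger-conj} holds for asymmetric curves on which neither coordinate is constant.
\end{theorem}

The simplest curves left open by this theorem are lines such as $y=x+1$.
In this article we prove \textbf{the conjecture at prime levels for a family of curves which are not asymmetric}, including this line.
For a non-constant $f\in\QQ(X)$, let
\[ C_f=\{(x,y)\in Y(1)^2 : f(y)=f(x)+1 \text{ in } \PP^1\}. \]

\begin{theorem}\label{main-height}
For every non-constant $f\in\QQ(X)$, there is a constant $c$ such that $h(s)\le c\log p$ for all primes $p$ and all $s\in C_f\cap Z_p$.
\end{theorem}

No component of $C_f$ is special or asymmetric (Lemma~\ref{components}).
The genus of these curves is unbounded.
They need not intersect infinity in the sense of \cite{DO}: the closure of $C_f$ contains $(\infty,\infty)$ only when $f(\infty)=\infty$.

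The height bound comes from a description of the Galois orbits.
If $\deg(f)=e$, then $C_f\cap Z_p$ has at most $2e(p+1)$ points, so the next result has the best possible order of magnitude.

\begin{theorem}\label{main-orbits}
Let $f\in\QQ(X)$ have degree $e\ge1$.
For all sufficiently large primes~$p$, the non-CM points of $C_f\cap Z_p$ form at least one and at most $e$ orbits under $\Gal(\Qbar/\QQ)$.
Each orbit has at least $2p$ elements.
\end{theorem}

For the lines $y=x+a$ we obtain counterparts of the irreducibility of Hilbert class polynomials and of the equidistribution of singular moduli.
Let $\nu$ be the hyperbolic probability measure on $Y(1)(\CC)=\CC$, and let $\nu_a$ be its image under $z\mapsto z-a$.

\begin{theorem}\label{main-line}
Let $a$ be a non-zero integer.
\begin{enumerate}[(i)]
\item If $p$ is an odd prime such that $p\nmid a$ and $\abs{a}\le150p^6$, then $\Phi_p(X,X+a)$ is irreducible over $\QQ$, of degree $2p$.
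\item There is a real number $\kappa(a)$ such that, as $p\to\infty$, every root $z$ of $\Phi_p(X,X+a)$ satisfies
\[ h(z)=3\log p+\kappa(a)+o(1). \]
\item As $p\to\infty$, the Galois conjugates of such a root equidistribute in $\CC$ with respect to $\frac12(\nu+\nu_a)$.
\end{enumerate}
\end{theorem}

Daw and Orr proved that, for fixed distinct non-zero $a,b\in\Qbar$, only finitely many $z$ satisfy a pair of equations $\Phi_M(z,z+a)=\Phi_N(z,z+b)=0$ \cite[Corollary~1.5]{DO}.
At prime levels, Theorem~\ref{main-line} often shows that there are none.

\begin{corollary}\label{no-solutions}
Let $a,b$ be distinct non-zero integers of absolute value at most $10^5$.
Let $p\nmid a$ and $q\nmid b$ be odd primes.
Then no $z\in\CC$ satisfies
\[ \Phi_p(z,z+a)=\Phi_q(z,z+b)=0. \]
\end{corollary}

\begin{proof}
Since $150\cdot3^6>10^5$, both polynomials are irreducible.
By \eqref{eqn:shape} below, both have leading coefficient $-1$.
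If they share a root then they are equal, and so $p=q$.
Again by \eqref{eqn:shape}, their coefficients of $X^{2p-1}$ differ by $p(a-b)\ne0$, a contradiction.
\end{proof}

These results fall short of Conjecture~\ref{habegger-conj} in two ways: the level must be prime, and the curve must have a particular shape.
We do not know how to remove either restriction.

\subsection{Further height bounds and Galois bounds}

The translation in the definition of $C_f$ can be replaced by any $\mu\in\PGL_2(\QQ)$ of infinite order.
Let $C_{f,\mu}\subset Y(1)^2$ be the curve $f(y)=\mu(f(x))$.
For all but finitely many primes $p$, the map $\mu$ has a reduction in $\PGL_2(\FF_p)$, whose order we denote by $r(p)$.

\begin{theorem}\label{mobius-bound}
Let $f\in\QQ(X)$ have degree $e\ge1$ and let $\mu\in\PGL_2(\QQ)$ have infinite order.
There are a finite set $\Sigma\subset C_{f,\mu}(\Qbar)$ and a constant $c$ with the following property.
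If $p$ is prime and $s\in(C_{f,\mu}\cap Z_p)\setminus\Sigma$, then $r(p)$ is defined and
\[ [\QQ(s):\QQ]\ge r(p), \qquad h(s)\le\frac{p}{r(p)}\,(6e\log p+c). \]
\end{theorem}

For $\mu(w)=w+1$ we have $r(p)=p$, and Theorem~\ref{main-height} follows at once.
For a line $y=bx+a$ over $\QQ$ with $b\ne0,\pm1$, the number $r(p)$ is the multiplicative order of $b$ modulo $p$.
Such a line therefore satisfies Conjecture~\ref{habegger-conj} at all primes for which $b$ is a primitive root.

In higher dimension, we can treat some composite levels.
Let $N=p_1\dotsm p_k$ be a product of $k\ge1$ distinct primes, and put $N_I=\prod_{i\in I}p_i$ for $I\subset\{1,\dotsc,k\}$.
Let $S_N\subset Y(1)^{2^k}$ be the special curve parametrised by $\tau\mapsto(j(N_I\tau))_I$.

\begin{theorem}\label{hyperplane}
Let $k\ge1$, let $a$ be a non-zero integer, and let $H_a\subset Y(1)^{2^k}$ be the hyperplane $\sum_I(-1)^{\#I}x_I=a$.
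There is a constant $c=c(k,a)$ such that, for all $N$ as above which are coprime to $a$ and all $s\in H_a\cap S_N$,
\[ N \text{ divides } [\QQ(s):\QQ] \qquad\text{and}\qquad h(s)\le c\log N. \]
\end{theorem}

\subsection{Comparison with previous work}

In \cite{HP12} and \cite{DO}, a height bound is proved first.
A lower bound for Galois orbits is then deduced from isogeny estimates of Masser--W\"ustholz type.
These estimates are quadratic in the degree of the field, so even Conjecture~\ref{habegger-conj} would give only $[\QQ(s):\QQ]\gg N^{1/2-\epsilon}$ by that route.

We argue in the opposite order.
By Kronecker's congruence, one coordinate of a point of $Z_p$ reduces to the $p$-th power of the other.
On $C_f$, the reduction of $f(x)$ therefore satisfies an Artin--Schreier equation, apart from at boundedly many points.
This forces $[\QQ(s):\QQ]\ge p$.
The heights of all the points of $C_f\cap Z_p$ add up to $O(p\log p)$, and so each is $O(\log p)$.

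To count the orbits, we show that in each orbit the isogeny reduces to Frobenius exactly as often as its dual does.
For this we borrow the idea behind Theorem~\ref{asymmetric}, which is to compare the change of Faltings height under an isogeny with the heights of the two coordinates.

Much has recently been proved about unlikely intersections.
Papas \cite{Pap26} established the Zilber--Pink conjecture for all curves in $Y(1)^3$.
His height bound, like that of \cite{DO}, needs two modular relations.
Proofs of the Zilber--Pink conjecture for all mixed Shimura varieties have since been announced by Alp\"oge and a collaborator and by OpenAI, as reported in \cite[Section~1]{DiO26}.
Versions of the $abc$ conjecture and of Vojta's inequality have also been announced (see \cite[Section~3.1]{Ten}).
A form of Vojta's inequality that is uniform in the degree would bear on Conjecture~\ref{habegger-conj}.
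We have not seen the announced proofs and make no use of them.

For a single modular relation, Fowler \cite[Proposition~3.3]{Fow26} has made explicit how the bound in Theorem~\ref{asymmetric} depends on the height of the curve.
We do not know of a published result which gives Conjecture~\ref{habegger-conj} at all prime levels for any of the curves $C_f$.

\subsection{Effectivity}

The only ineffective input to Theorems \ref{main-height}, \ref{main-orbits} and~\ref{mobius-bound} is a theorem of Cadoret and Tamagawa, used to dispose of points of degree at most $4e$.
It is not needed for Theorems \ref{main-height} and~\ref{main-orbits} when $f$ is a polynomial (Remark~\ref{polynomial-case}).
It plays no part in Theorems \ref{main-line} and~\ref{hyperplane}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the results that we quote.
In Section~\ref{sec:reduction} we study the intersections modulo the level.
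Section~\ref{sec:proofs} contains the proofs of the Galois bounds and height bounds, beginning with Theorem~\ref{main-line}(i).
The rest of Theorem~\ref{main-line} is proved in Section~\ref{sec:asymptotics}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights and modular polynomials}

We write $h$ for the absolute logarithmic Weil height.
The height of a point of $\AAA^n(\Qbar)$ is the largest height of its coordinates.
For a polynomial $P$, we write $\norm{P}$ for the sum of the absolute values of its coefficients.

For non-zero $R\in\CC[X]$, let $m(R)$ be the mean of $\log\abs{R}$ on the unit circle.
If $R\in\ZZ[X]$ vanishes to order at least $n$ at $x$, then Gauss's lemma and Jensen's formula give
\begin{equation}\label{eqn:mahler}
n\,[\QQ(x):\QQ]\,h(x)\le m(R)\le\log\norm{R}.
\end{equation}
If $R$ is irreducible with leading coefficient $\pm1$, then $\deg(R)h(x)=m(R)$.

For $N>1$, the polynomial $\Phi_N\in\ZZ[X,Y]$ is symmetric, and monic of degree $\psi(N)=N\prod_{p\mid N}(1+1/p)$ in each variable.
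For a prime $p$, it has the shape
\begin{equation}\label{eqn:shape}
\Phi_p=X^{p+1}+Y^{p+1}-X^pY^p+\sum_{\substack{i,l\le p\\ i+l<2p}}c_{il}X^iY^l,
\end{equation}
and it satisfies Kronecker's congruence
\begin{equation}\label{eqn:kronecker}
\Phi_p\equiv(X^p-Y)(X-Y^p)\pmod p.
\end{equation}
See \cite[Chapter~5]{Lan87}.
By Cohen's theorem \cite{Coh84}, there is an absolute constant $c_1$ such that, for all $N\ge1$,
\begin{equation}\label{eqn:cohen}
\log\norm{\Phi_N}\le\psi(N)(6\log N+c_1).
\end{equation}

\subsection{Faltings heights}\label{subsec:faltings}

For $x\in\Qbar$, let $E_x$ be an elliptic curve with $j$-invariant $x$, and let $h_F(x)$ be its stable Faltings height.
By \cite[Proposition~2.1]{Sil86}, there is an absolute constant $c_2$ such that
\begin{equation}\label{eqn:silverman}
\abs{h(x)-12h_F(x)}\le6\log(1+h(x))+c_2.
\end{equation}

Let $\phi\colon E_x\to E_y$ be an isogeny of prime degree $p$, defined over a number field $L$ over which both curves are semistable.
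Fix an embedding $\iota\colon L\to\Qbar_p$.
Then $\phi^*$ sends a local generator of the N\'eron differentials of $E_y$ to a multiple of a local generator of those of $E_x$.
Let $\delta_\iota(\phi)\ge0$ be the valuation of the multiplier, normalised so that $p$ has valuation~$1$.
Since $\hat\phi\phi=p$, where $\hat\phi$ is the dual isogeny, we have
\begin{equation}\label{eqn:dual}
\delta_\iota(\phi)+\delta_\iota(\hat\phi)=1.
\end{equation}
Faltings's isogeny formula \cite[Lemma~5]{Fal83} reads
\begin{equation}\label{eqn:faltings}
h_F(y)-h_F(x)=\frac{\log p}{[L:\QQ]}\sum_{\iota\colon L\to\Qbar_p}\bigl(\tfrac12-\delta_\iota(\phi)\bigr).
\end{equation}

Let $\cH$ be the upper half-plane and let $\Delta(\tau)=q\prod_{n\ge1}(1-q^n)^{24}$, where $q=e^{2\pi i\tau}$.
Define a continuous function $D\colon\CC\to\RR$ by
\[ D(j(\tau))=\log\bigl(\abs{\Delta(\tau)}\,(\Ima\tau)^6\bigr). \]
If $x\in L$ is an algebraic integer, then $E_x$ has potentially good reduction everywhere, and \cite[Proposition~1.1]{Sil86} gives
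\begin{equation}\label{eqn:integral-height}
12h_F(x)=c_3-\frac1{[L:\QQ]}\sum_{\sigma\colon L\to\CC}D(\sigma x)
\end{equation}
for an absolute constant $c_3$.

For $z\in\CC$, let $t(z)$ be the imaginary part of a preimage of $z$ under $j$ in the standard fundamental domain.
By \cite[Lemma~1]{BMZ13},
\begin{equation}\label{eqn:bmz}
\bigl|\,\abs{z}-e^{2\pi t(z)}\bigr|\le2079.
\end{equation}

\begin{lemma}\label{D-variation}
For all $z,z'\in\CC$, we have $\abs{D(z)-D(z')}\le\log\bigl(24+\abs{z-z'}/180\bigr)$.
\end{lemma}

\begin{proof}
Put $\rho=e^{2\pi t(z)}$ and $\rho'=e^{2\pi t(z')}$.
Both are at least $e^{\pi\sqrt3}>230$.
When $\abs{q}\le1/230$, we have $\bigl|\log\abs{\Delta/q}\bigr|\le24\abs{q}/(1-\abs{q})^2<0.11$.
Hence
\begin{equation}\label{eqn:D-size}
\bigl|D(z)-6\log\log\rho+\log\rho+6\log(2\pi)\bigr|<0.11,
\end{equation}
and similarly for $z'$.
The function $u\mapsto6\log u-u$ has derivative in $[-1,1]$ for $u\ge3$.
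Using \eqref{eqn:bmz}, we obtain
\[ \abs{D(z)-D(z')}\le0.22+\abs{\log(\rho/\rho')}\le0.22+\log\Bigl(1+\frac{\abs{z-z'}+4158}{230}\Bigr). \]
The lemma follows because $e^{0.22}<1.25$.
\end{proof}

\subsection{Points of bounded degree}

\begin{theorem}[{\cite[Theorem~1.1]{CT13}}]\label{cadoret-tamagawa}
Let $U$ be a smooth geometrically connected curve over a number field $K$.
Let $\pi_1(U)\to\GL_n(\ZZ_\ell)$ be a continuous representation with image $G$, and suppose that the image of $\pi_1(U_{\overline K})$ has perfect Lie algebra.
Then, for each $d$, there are only finitely many closed points $s\in U$ of degree at most $d$ over $K$ for which the image of the absolute Galois group of $K(s)$ is not open in~$G$.
\end{theorem}

We need the following standard consequence.

\begin{lemma}\label{bounded-degree}
Let $C\subset Y(1)^2$ be a non-special irreducible curve over $\Qbar$ on which neither coordinate is constant.
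For each $d$, the set $C\cap\bigcup_NZ_N$ contains only finitely many points of degree at most $d$ over $\QQ$.
\end{lemma}

\begin{proof}
Choose a smooth dense open subset $U\subset C$, defined over a number field, which carries elliptic schemes with $j$-invariants $x$ and $y$.
Consider the representation on the sum of their $\ell$-adic Tate modules.
The two families are non-isotrivial, and their geometric generic fibres are not isogenous.
By \cite[Theorem~1]{And92}, the geometric monodromy group is Zariski dense in $\SL_2\times\SL_2$ (compare \cite[Lemma~5.9]{DO}).
Its Lie algebra is therefore an ideal of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
Both of its projections are non-zero, so it is all of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

Thus Theorem~\ref{cadoret-tamagawa} applies, and $\dim G\ge6$.
At a point with isogenous fibres, the Galois image has dimension at most $4$, so it is not open in $G$.
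\end{proof}

\section{Reduction modulo the level}\label{sec:reduction}

\subsection{The curves}

Fix $f\in\QQ(X)$ of degree $e\ge1$ and $\mu\in\PGL_2(\QQ)$ of infinite order.
Let $\Gamma\subset\PP^1\times\PP^1$ be the pullback of the graph of $\mu$ under $f\times f$.
It is a divisor of bidegree $(e,e)$, and its affine part is $C_{f,\mu}$.

\begin{lemma}\label{components}
On each geometric component of $\Gamma$, the two coordinates are non-constant and have the same degree.
No component is special.
\end{lemma}

\begin{proof}
The first claim follows by comparing degrees in the identity $f(y)=\mu(f(x))$.
It remains to exclude the curves $Z_N$.
These are stable under exchanging the coordinates.
So $Z_N\subset\Gamma$ would give $f(x)=\mu^2(f(x))$ on $Z_N$, and hence $\mu^2=1$.
\end{proof}

\begin{definition}
A prime $p$ is \defterm{good} if $f$ extends to an endomorphism of $\PP^1_{\ZZ_p}$, $\mu$ lies in $\PGL_2(\ZZ_p)$, and $r(p)\ge3$.
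\end{definition}

All but finitely many primes are good, because $\mu^2\ne1$.

\subsection{The action of Frobenius}

Let $p$ be a good prime.
Bars will denote reduction modulo the maximal ideal.
Let $\cZ\subset(\PP^1\times\PP^1)_{\ZZ_p}$ be the closed subscheme cut out by $f(y)=\mu(f(x))$ and by the bihomogenisation of $\Phi_p$.

Let $s=(x,y)\in\cZ(\Qbar_p)$ and put $w=\bar f(\bar x)\in\PP^1(\overline\FF_p)$.
Both sides of \eqref{eqn:kronecker} have bidegree $(p+1,p+1)$, so the congruence still holds after bihomogenising.
Hence $\bar y=\bar x^p$ or $\bar x=\bar y^p$.

\begin{definition}
The point $s$ has \defterm{type $0$} if $\bar\mu(w)=w$.
Otherwise, it has \defterm{type $+$} if $\bar y=\bar x^p$ and \defterm{type $-$} if $\bar x=\bar y^p$.
\end{definition}

Types are preserved by $\Gal(\Qbar_p/\QQ_p)$.

\begin{proposition}\label{local-orbits}
Let $p$ be a good prime.
\begin{enumerate}[(i)]
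\item If $s=(x,y)$ has type $+$ or $-$, then the degrees of $s$, $x$ and $y$ over $\QQ_p$ are divisible by $r(p)$.
Moreover $\bar x,\bar y\notin\PP^1(\FF_{p^2})$, so $s$ cannot have both types.
\item The set $\cZ(\Qbar_p)$ has at most $2e(p+1)$ points.
At most $4e$ of them have type~$0$, and at least one does not.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The maps $\bar f$ and $\bar\mu$ are defined over $\FF_p$, so they commute with Frobenius.
We have $\bar f(\bar y)=\bar\mu(w)$.
Hence $w^p=\bar\mu^{\pm1}(w)$, where the sign is the type of $s$.
By induction,
\[ w^{p^n}=\bar\mu^{\pm n}(w)\quad\text{for all } n\ge0. \]
Over $\overline\FF_p$, the map $\bar\mu$ is conjugate to a translation or to a scaling.
So every point which it does not fix has an orbit of length exactly $r(p)$.
It follows that $w=\bar f(\bar x)$ and $\bar\mu(w)=\bar f(\bar y)$ both have degree $r(p)\ge3$ over $\FF_p$.
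This proves (i).

(ii) The special fibre of $\cZ$ is the intersection of $\overline\Gamma$ with the sum of the two curves parametrised by $u\mapsto(u,u^p)$ and $u\mapsto(u^p,u)$.
Under these parametrisations, $\overline\Gamma$ pulls back to $\bar f^*W_+$ and $\bar f^*W_-$ respectively, where $W_\pm$ is the divisor on $\PP^1$ defined by $w^p=\bar\mu^{\pm1}(w)$.
The divisors $W_\pm$ are reduced, because Frobenius has zero derivative and $\bar\mu$ is an automorphism.

In particular, the special fibre is finite.
On each of the two curves, the points for which $\bar f(\bar x)$ is fixed by $\bar\mu$ are those for which $\bar f(u)$ is fixed.
Since $\bar\mu$ has at most two fixed points, these points contribute at most $2e$ to the intersection number with each curve.
So the part of the special fibre supported at them has length at most $4e$.

The scheme $\cZ$ is proper with finite special fibre, hence finite over $\ZZ_p$.
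It is therefore a disjoint union of local schemes.
By Nakayama's lemma, the part of the generic fibre of type $0$ has length at most $4e$.
The whole generic fibre has length $2e(p+1)>4e$, by B\'ezout's theorem on $\PP^1\times\PP^1$.
\end{proof}

\begin{remark}\label{polynomial-case}
Suppose that $f$ is a polynomial and $\mu(w)=w+1$.
Then no point $(x,y)$ of $C_f\cap Z_p$ has type $0$.
Indeed, such a point would have $\bar x=\bar y=\infty$.
As $p$ is good, $f$ has coefficients in $\ZZ_p$ and unit leading coefficient, so the equation $f(y)=f(x)+1$ would give $\abs{x}_p=\abs{y}_p>1$.
The term $x^py^p$ would then be strictly larger than every other term of \eqref{eqn:shape}, contradicting $\Phi_p(x,y)=0$.
\end{remark}

\subsection{Differentials and traces}

\begin{lemma}\label{differentials}
Let $\phi\colon E_x\to E_y$ and $\iota$ be as in Section~\ref{subsec:faltings}.
Suppose that $\iota x$ and $\iota y$ are integral, with reductions $\bar x$ and $\bar y$.
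If $\bar y\ne\bar x^p$, then $\delta_\iota(\phi)=0$.
If $\bar x\ne\bar y^p$, then $\delta_\iota(\phi)=1$.
\end{lemma}

\begin{proof}
Both curves have good reduction at $\iota$.
If $\delta_\iota(\phi)>0$, then the reduction of $\phi$ is inseparable of degree $p$.
It is then Frobenius followed by an isomorphism, so $\bar y=\bar x^p$.
This proves the first claim.
The second follows by applying the first to $\hat\phi$ and using \eqref{eqn:dual}.
\end{proof}

In particular, by Proposition~\ref{local-orbits}(i), $\delta_\iota(\phi)=1$ at points of type $+$ and $\delta_\iota(\phi)=0$ at points of type $-$.

\begin{lemma}\label{trace-congruence}
Let $x,y$ be algebraic integers in a number field $L$, and let $p$ be a prime such that $\Phi_p(x,y)=0$.
Then $\Tr_{L/\QQ}(x)\equiv\Tr_{L/\QQ}(y)\pmod p$.
\end{lemma}

\begin{proof}
Modulo $p$, the trace of an algebraic integer is the sum of the traces to $\FF_p$ of its residues at the primes above $p$, weighted by the ramification indices.
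By \eqref{eqn:kronecker}, the residues of $x$ and $y$ at each such prime are conjugate over $\FF_p$.
\end{proof}

\section{Proofs of the Galois bounds and height bounds}\label{sec:proofs}

\subsection{A special case}

We first prove Theorem~\ref{main-line}(i).
It shows both steps of the method, and points of type $0$ do not arise.

Let $F_p(X)=\Phi_p(X,X+a)$.
By \eqref{eqn:shape}, $-F_p$ is monic of degree $2p$.
By \eqref{eqn:kronecker},
\[ -F_p\equiv(X^p-X-a)(X^p-X+a)\pmod p. \]
Since $p\nmid a$, both factors are irreducible over $\FF_p$.

Suppose that $F_p$ is reducible over $\QQ$.
Then it has a monic factor in $\ZZ[X]$ which is congruent to $X^p-X-a$.
Let $z$ be a root of this factor, and let $\phi\colon E_z\to E_{z+a}$ be an isogeny of degree $p$ over a field $L$ as in Section~\ref{subsec:faltings}.

For every $\iota\colon L\to\Qbar_p$, the reduction $\bar z$ of $\iota z$ satisfies $(\bar z+a)^p=\bar z+2a$.
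This is different from $\bar z$ because $p\nmid2a$.
By Lemma~\ref{differentials}, $\delta_\iota(\phi)=1$ for all $\iota$.
So \eqref{eqn:faltings} gives $h_F(z+a)-h_F(z)=-\frac12\log p$.
By \eqref{eqn:integral-height} and Lemma~\ref{D-variation},
\[ 6\log p=\frac1{[L:\QQ]}\sum_{\sigma\colon L\to\CC}\bigl(D(\sigma z+a)-D(\sigma z)\bigr)\le\log\Bigl(24+\frac{\abs{a}}{180}\Bigr). \]
As $\abs{a}\le150p^6$, this yields $p^6\le144$, which is false for $p\ge3$. \qed

\subsection{Proof of Theorems \ref{mobius-bound} and~\ref{main-height}}\label{subsec:height-proof}

Let $\Sigma$ consist of the points of $C_{f,\mu}\cap Z_p$ for the primes $p$ which are not good, together with the points of $C_{f,\mu}\cap\bigcup_NZ_N$ of degree at most $4e$.
This set is finite, by Lemmas \ref{components} and~\ref{bounded-degree}.

Let $s=(x,y)\in(C_{f,\mu}\cap Z_p)\setminus\Sigma$.
Then $p$ is good, and $s$ has more than $4e$ conjugates in $\cZ(\Qbar_p)$.
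By Proposition~\ref{local-orbits}(ii), one of them is not of type $0$.
By Proposition~\ref{local-orbits}(i),
\begin{equation}\label{eqn:degree-bound}
[\QQ(x):\QQ]\ge r(p),\qquad[\QQ(y):\QQ]\ge r(p).
\end{equation}

Let $P\in\ZZ[X,Y]$ be a fixed equation for $\Gamma$, of degree $e$ in each variable.
Let $R\in\ZZ[X]$ be the resultant of $P$ and $\Phi_p$ with respect to $Y$.
Then $R(x)=0$, and $R\ne0$ by Lemma~\ref{components}.
Expanding the Sylvester determinant gives $\norm{R}\le\norm{P}^{p+1}\norm{\Phi_p}^e$.
By \eqref{eqn:mahler}, \eqref{eqn:cohen} and \eqref{eqn:degree-bound},
\[ r(p)\,h(x)\le(p+1)\bigl(\log\norm{P}+6e\log p+ec_1\bigr)\le p\,(6e\log p+c), \]
where $c$ depends only on $P$.
The same bound holds for $y$.
This proves Theorem~\ref{mobius-bound}.

For Theorem~\ref{main-height}, take $\mu(w)=w+1$, so that $r(p)=p$.
The finitely many points of $\Sigma$ are absorbed into the constant. \qed

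\subsection{Proof of Theorem~\ref{main-orbits}}

Take $\mu(w)=w+1$ and keep the set $\Sigma$ from Section~\ref{subsec:height-proof}.
For $s\in(C_f\cap Z_p)\setminus\Sigma$, let $d_+$, $d_-$ and $d_0$ be the numbers of conjugates of $s$ in $\cZ(\Qbar_p)$ of each type.
Their sum is $d=[\QQ(s):\QQ]$.

\begin{proposition}\label{balance}
If $p$ is sufficiently large in terms of $f$, then $d_+=d_-\ge p$.
\end{proposition}

\begin{proof}
By Proposition~\ref{local-orbits}, $d_+$ and $d_-$ are multiples of $p$, while $d_0\le4e<d\le2e(p+1)$.
In particular $d_++d_->0$, so it suffices to show that $d_+=d_-$.

Write $s=(x,y)$, and apply \eqref{eqn:faltings} to an isogeny $E_x\to E_y$ of degree $p$.
Each conjugate of $s$ comes from the same number of embeddings $\iota$.
By Lemma~\ref{differentials}, the summand in \eqref{eqn:faltings} is $-\frac12$ for type $+$ and $\frac12$ for type $-$.
For type $0$ it lies in $[-\frac12,\frac12]$, by \eqref{eqn:dual}.
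So if $d_+\ne d_-$ and $p>4e$, then
\begin{equation}\label{eqn:unbalanced}
\abs{h_F(y)-h_F(x)}\ge\frac{\abs{d_+-d_-}-d_0}{2d}\log p\ge\frac{p-4e}{4e(p+1)}\log p.
\end{equation}

On the other hand, $f$ and $\mu\circ f$ both have degree $e$, so
\[ e\,h(y)=h(f(y))+O(1)=h(\mu(f(x)))+O(1)=e\,h(x)+O(1). \]
By Theorem~\ref{main-height}, $h(s)=O(\log p)$.
Hence \eqref{eqn:silverman} gives
\[ \abs{h_F(y)-h_F(x)}=O(\log\log p), \]
with an implied constant depending only on $f$.
For large $p$, this contradicts \eqref{eqn:unbalanced}.
\end{proof}

A non-CM point lies on at most one curve $Z_N$.
So, for large $p$, no non-CM point of $C_f\cap Z_p$ belongs to $\Sigma$.
By Proposition~\ref{balance}, each such point has at least $2p$ conjugates.
The number of orbits is therefore at most $2e(p+1)/2p$, which is less than $e+1$ when $p>e$.

It remains to see that there is a non-CM point.
By Proposition~\ref{local-orbits}, $\cZ(\Qbar_p)$ contains a point of type $+$ or $-$.
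This point lies in $\AAA^2$ and has degree at least $p$.
By Andr\'e's theorem \cite{And98}, a non-special curve in $Y(1)^2$ has only finitely many points with two CM coordinates.
So the point is not CM when $p$ is large. \qed

\subsection{Proof of Theorem~\ref{hyperplane}}

The function
\[ \Theta(\tau)=\sum_I(-1)^{\#I}j(N_I\tau)-a \]
on the modular curve $Y_0(N)$ is defined over $\QQ$ and integral over $\ZZ[j]$.
Its $q$-expansion shows that it is non-constant.
So every point $s=(x_I)_I$ of $H_a\cap S_N$ is algebraic.
We can write $x_I=j(E/\sum_{i\in I}G_i)$, where $E$ is an elliptic curve and $G_i\subset E$ is a subgroup of order $p_i$.

We claim that the $x_I$ are algebraic integers.
If not, then $E$ becomes a Tate curve at some non-archimedean valuation $v$.
Put $\epsilon_i=1$ if $G_i$ is the group of $p_i$-th roots of unity in the Tate uniformisation, and $\epsilon_i=-1$ otherwise.
Then
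\[ v(x_I)=v(x_\emptyset)\prod_{i\in I}p_i^{\epsilon_i}. \]
These numbers are negative and pairwise distinct.
So $\sum_I(-1)^{\#I}x_I$ has negative valuation, contradicting $a\in\ZZ$.

Let $d=[\QQ(s):\QQ]$, and take the trace of the equation of $H_a$ from $\QQ(s)$ to $\QQ$.
For $i\notin I$ we have $\Phi_{p_i}(x_I,x_{I\cup\{i\}})=0$, and these two coordinates occur with opposite signs.
By Lemma~\ref{trace-congruence}, $ad\equiv0\pmod{p_i}$ for every $i$.
Hence $N$ divides $d$.

Let $R\in\ZZ[j]$ be the norm of $\Theta$ from $Y_0(N)$ to $Y(1)$.
The order of vanishing of $R$ at a point is at least the number of zeros of $\Theta$ above that point.
The conjugates of $s$ are the images of $d$ distinct zeros of $\Theta$, so \eqref{eqn:mahler} gives $d\,h(x_\emptyset)\le m(R)$.

On the fibre of $Y_0(N)$ above $z\in\CC$, the function $j(N_I\tau)$ runs through the roots of $\Phi_{N_I}(z,Y)$, each taken $\psi(N)/\psi(N_I)$ times.
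For $\abs{z}=1$, the sum of $\log^+$ of the absolute values of these roots is at most $\log\norm{\Phi_{N_I}}$.
By \eqref{eqn:cohen},
\begin{align*}
m(R)&\le\psi(N)\log(2^k+\abs{a})+\sum_I\frac{\psi(N)}{\psi(N_I)}\log\norm{\Phi_{N_I}}\\
&\le\psi(N)\bigl(3\cdot2^k\log N+2^kc_1+\log(2^k+\abs{a})\bigr).
\end{align*}
Since $\psi(N)\le(3/2)^kN\le(3/2)^kd$, this gives the required bound for $h(x_\emptyset)$.

Finally, the Atkin--Lehner involutions show that $S_N$ is stable under the permutation of coordinates $I\mapsto I\mathbin{\triangle}J$, for each $J$.
This permutation takes $H_a$ to $H_{\pm a}$.
So the same bound holds for $h(x_J)$. \qed

\section{Asymptotics of heights and equidistribution}\label{sec:asymptotics}

In this section we prove parts (ii) and (iii) of Theorem~\ref{main-line}.
By part (i), for large $p$ they are statements about the full set of roots of $F_p=\Phi_p(X,X+a)$.
We derive both from the limiting behaviour of $\log\abs{F_p}$.
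The decomposition \eqref{eqn:potential} below is of the kind used by Autissier \cite{Aut03} and Charles \cite{Cha18}.
Equidistribution of full intersections is studied in much greater generality in \cite{TT23}.
What Theorem~\ref{main-line}(i) adds is that the intersection is a single Galois orbit.

\subsection{Potentials}

For $z\in\CC$, let $T_p(z)$ be the multiset of the $p+1$ roots of $\Phi_p(z,Y)$.
The product formula for $\Delta$ gives $\Delta(p\tau)\prod_{b=0}^{p-1}\Delta((\tau+b)/p)=\pm\Delta(\tau)^{p+1}$.
Therefore
\[ \sum_{z'\in T_p(z)}D(z')=(p+1)D(z)-6(p-1)\log p. \]
For $0\le\epsilon\le1$, define
\begin{gather*}
g_\epsilon(w,z')=\log\max\{\epsilon,\abs{w-z'}\}+D(z'),\\
A_{p,\epsilon}(z)=\frac1{p+1}\sum_{z'\in T_p(z)}g_\epsilon(z+a,z'),\qquad
U_\epsilon(z)=\int_\CC g_\epsilon(z+a,z')\,d\nu(z').
\end{gather*}
Since $F_p(z)=\prod_{z'\in T_p(z)}(z+a-z')$, we have
\begin{equation}\label{eqn:potential}
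u_p:=\frac{\log\abs{F_p}-6(p-1)\log p}{p+1}=A_{p,0}-D.
\end{equation}

By \eqref{eqn:bmz} and \eqref{eqn:D-size}, for fixed $\epsilon>0$ and for $w$ in a compact set,
\begin{equation}\label{eqn:growth}
\abs{g_\epsilon(w,z')}\ll1+\log^+t(z').
\end{equation}
The right hand side is $\nu$-integrable.
By Fubini's theorem, the non-negative function $U_\epsilon-U_0$ has Lebesgue integral $\pi\epsilon^2/2$ over $\CC$.
Thus $U_0$ is locally integrable.

Write $\nabla^2$ for the Laplacian on distributions.
Fubini's theorem gives $\nabla^2U_0=2\pi\nu_a$.
On $\cH$, the function $\log\abs{\Delta}$ is harmonic, and the Laplacian of $-6\log\Ima\tau$ is $6(\Ima\tau)^{-2}$.
The measure $\nu$ has density $\frac3\pi(\Ima\tau)^{-2}$ on the fundamental domain, so $\nabla^2(-D)=2\pi\nu$.
There are no point masses at $0$ and $1728$, since $D$ is continuous.

\begin{proposition}\label{convergence}
As $p\to\infty$, the functions $u_p$ converge to $U_0-D$ in $L^1_{\mathrm{loc}}(\CC)$.
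\end{proposition}

\begin{proof}
Fix a compact set $K\subset\CC$.
In view of \eqref{eqn:potential} and the estimate for $U_\epsilon-U_0$, it suffices to prove the following.
\begin{enumerate}[(a)]
\item For each $\epsilon>0$, we have $A_{p,\epsilon}\to U_\epsilon$ in $L^1(K)$ as $p\to\infty$.
\item As $\epsilon\to0$, we have $A_{p,\epsilon}-A_{p,0}\to0$ in $L^1(K)$, uniformly in $p$.
\end{enumerate}

(a) We first bound the number of points of $T_p(z)$ near the cusp.
Each $z\in K$ corresponds to a lattice $\Lambda\subset\CC$ of covolume $1$, whose non-zero vectors have length at least some $\lambda=\lambda(K)>0$.
The points of $T_p(z)$ correspond to the sublattices of index $p$.

Let $T\ge\lambda^{-2}$.
If $t(z')>T$, then the sublattice for $z'$ contains a vector $\omega\ne0$ with $\abs{\omega}^2<p/T$.
This vector is too short to lie in $p\Lambda$, so the sublattice is $\ZZ\omega+p\Lambda$.
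By packing discs, $\Lambda$ has at most $9\rho^2/\lambda^2$ non-zero vectors of length less than $\rho$.
Hence
\begin{equation}\label{eqn:cusp-count}
\#\{z'\in T_p(z):t(z')>T\}\le9p/(\lambda^2T).
\end{equation}

For each $z$, the Hecke orbits $T_p(z)$ equidistribute with respect to $\nu$ \cite{COU01}.
By \eqref{eqn:growth} and \eqref{eqn:cusp-count}, the points with $t(z')>T$ contribute $O((\log T)/T)$ to $A_{p,\epsilon}(z)$ for large $T$, uniformly in $p$ and in $z\in K$.
So $A_{p,\epsilon}$ converges to $U_\epsilon$ pointwise and boundedly on $K$.
This proves (a).

(b) Choose a closed disc $B\subset\cH$ such that $K\subset j(B)$.
For $\gamma\in\SL_2(\RR)$, put
\[ \varphi_\gamma(\tau)=j(\tau)+a-j(\gamma\tau). \]
There are $\gamma_0,\dotsc,\gamma_p\in\SL_2(\RR)$ such that, for all $\tau\in\cH$,
\[ (A_{p,\epsilon}-A_{p,0})(j(\tau))=\frac1{p+1}\sum_{i=0}^p\log^+\frac{\epsilon}{\abs{\varphi_{\gamma_i}(\tau)}}. \]
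Since $j'$ is bounded on $B$, it is enough to show that
\begin{equation}\label{eqn:uniform}
\sup_{\gamma\in\SL_2(\RR)}\int_B\log^+\frac{\epsilon}{\abs{\varphi_\gamma}}\longrightarrow0\quad\text{as }\epsilon\to0.
\end{equation}

The integral vanishes unless $\abs{\varphi_\gamma}\le1$ somewhere on $B$.
In that case, after multiplying $\gamma$ on the left by an element of $\SL_2(\ZZ)$, the disc $\gamma B$ meets a fixed compact subset of $\cH$.
So we may restrict $\gamma$ to a compact subset of $\SL_2(\RR)$.

No $\varphi_\gamma$ vanishes identically, because $j\circ\gamma$ has critical values $\{0,1728\}$ while $j+a$ has critical values $\{a,1728+a\}$.
Suppose that $\gamma_n\to\gamma$ and $\epsilon_n\to0$.
The subharmonic functions $\log\abs{\varphi_{\gamma_n}}$ are locally uniformly bounded above, and they converge to $\log\abs{\varphi_\gamma}$ almost everywhere.
By the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hor90}, they converge in $L^1(B)$.
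Hence
\[ \int_B\log^+\frac{\epsilon_n}{\abs{\varphi_{\gamma_n}}}\le\int_B\bigl|\log\abs{\varphi_{\gamma_n}}-\log\abs{\varphi_\gamma}\bigr|+\int_B\log^+\frac{\epsilon_n}{\abs{\varphi_\gamma}}\longrightarrow0. \]
This proves \eqref{eqn:uniform}.
\end{proof}

\subsection{Proof of Theorem~\ref{main-line}(ii) and (iii)}

Let $p$ be large enough for part (i) to apply, and let $z$ be a root of $F_p$.

Let $M_p(\rho)$ be the mean of $u_p$ on the circle of radius $e^\rho$ about $0$.
By Jensen's formula, $M_p$ is a convex function on $\RR$.
By Proposition~\ref{convergence}, the functions $M_p$ converge in $L^1_{\mathrm{loc}}(\RR)$.
For convex functions, this implies pointwise convergence.
Write $2\kappa(a)$ for the limit of $M_p(0)$.
Since $F_p$ is irreducible with leading coefficient $-1$,
\[ h(z)=\frac{m(F_p)}{2p}=\frac{6(p-1)\log p+(p+1)M_p(0)}{2p}=3\log p+\kappa(a)+o(1). \]
This proves (ii).

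The measure $\frac1{2\pi}\nabla^2u_p$ is $1/(p+1)$ times the sum of the point masses at the $2p$ conjugates of $z$.
By Proposition~\ref{convergence}, it converges to $\nu+\nu_a$ as a distribution.
These measures are positive, and their total masses converge to $2$, which is the mass of the limit.
So they converge weakly.
This proves (iii). \qed

\end{document}
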